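# Fair Dynamic Rationing Is Tractable under Arbitrary Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner divides a fixed supply among agents who arrive one at a time with random demands, and wants to maximize the expected minimum fill rate. When demands are correlated, the dynamic program for this problem has exponential size, and earlier work has settled for heuristics or for guarantees that are optimal only in the worst case over distributions. We show that the optimal online policy can be approximated efficiently on every instance. Given only a simulator for future demand, our policy comes within $\varepsilon$ of the optimum using $\mathrm{poly}(1/\varepsilon)$ simulations in total. This bound does not depend on the number of agents, the size of the demands, or their correlation. A $(1-\varepsilon)$-approximation takes time polynomial in the number of agents, $1/\varepsilon$, and the expected demand-to-supply ratio, and dependence on the last two parameters is unavoidable. The policy has a simple form: it computes one index, a projection of the outstanding demand, and lowers the fill rate whenever the remaining supply would not cover that projection at the current rate.

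## 1. Introduction

A relief agency follows a storm along a coast with a fixed stock of supplies. Each town reports its need when the storm reaches it, and the agency must decide at once how much to hand over. Heavy damage in one town changes the forecast for all the others. The agency cannot write down the joint distribution of these needs, but it can simulate the rest of the storm given what has happened so far. Can it use the simulator to ration as fairly as the best possible policy?

Manshadi, Niazadeh, and Rodilitz (2023), henceforth MNR, formalized this setting with the expected minimum fill rate as the measure of fairness. They observed that the optimal policy solves a dynamic program (DP) over all demand histories, whose table has exponential size even when a simulator is available. They therefore proposed *projected proportional allocation* (PPA), and proved that it has the best possible worst-case guarantee for each number of agents and each level of scarcity. A planner, however, faces one particular distribution, and on that distribution PPA can be far from optimal. This leaves the question of whether the value of the DP can be reached efficiently.

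### 1.1 Overview of Contributions

We answer this question affirmatively. Let $\mathrm{OPT}$ be the value of the optimal online policy, $n$ the number of agents, and $\mu$ the expected demand-to-supply ratio.

1. For every joint distribution, we attain $\mathrm{OPT}-\varepsilon$ with $\mathrm{poly}(1/\varepsilon)$ simulations and $n\cdot\mathrm{poly}(1/\varepsilon)$ operations. The same policy attains $(1-\varepsilon)\mathrm{OPT}$ in time $n\cdot \mathrm{poly}(\max\{1,\mu\}/\varepsilon)$ (Theorem 1).
2. We show that PPA may obtain only an $O(1/\mu)$ fraction of $\mathrm{OPT}$, and that a $(1-\varepsilon)$-approximation needs $\Omega(\mu/\varepsilon^2)$ simulations (Proposition 1).
3. After an arbitrarily fine discretization of demand, the optimal policy is a proportional rule governed by a single index (Proposition 2).

**Reducing rationing to stopping problems:** The value of the DP is concave in the remaining supply. We show that the intercepts of its tangent lines solve a linearly coupled family of optimal stopping problems (Lemma 2). The coupling is weak over any window in which only a constant fraction of the supply can be used.

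**Combining scales:** Different supply levels need windows of different lengths, and the window solutions must be merged into one concave function. One window reduces the error only by a modest constant factor, so the merge must add almost no error. Lemma 4 gives such a merge, in which each slope is a constant-size formula in the window solutions. Repeating the two steps expresses the index through $O(\log(1/\varepsilon))$ nested layers of stopping problems.

**Evaluating the layers:** Nested simulation loses a polynomial factor in each layer. We use a multilevel procedure that loses only a constant factor per layer and per bit of accuracy (Theorem 3).

The exponents in our bounds are absolute constants, but they are very large. The result establishes polynomial complexity and is not a practical implementation.

### 1.2 Related Work

**Fair sequential allocation:** Lien, Iravani, and Smilowitz (2014) introduced max-min fill rate objectives for sequential allocation with independent demands. MNR allow arbitrary correlation. They also give a fully polynomial approximation scheme for the special case of independent, bounded demands (their Appendix B.3). Gao, Iravani, and Sinclair (2026) prove that optimal allocations have a threshold structure under independence, and they study routing. Our index is a relative of their thresholds. Other work gives ex-ante guarantees (Ma, MacRury, and Stein 2025), envy-efficiency trade-offs (Sinclair et al. 2023), and prophet inequalities for fair objectives (Dütting, Feldman, and Molina 2026). We know of no earlier approximation scheme for rationing with correlated demands.

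**Approximating optimal online policies:** Papadimitriou et al. (2021) study this benchmark for stochastic matching, where approximating it beyond some constant is PSPACE-hard. For multistage programs with general dependence, standard sampling bounds are exponential in the horizon (Shapiro and Nemirovski 2005). Zhang and Jaillet (2025) and Cetin, Chen, and Goldberg (2025) avoid this by computing decisions on the fly. For linear programs, neither obtains polynomial dependence on the accuracy. For example, the latter spend $\mathrm{poly}(1/\varepsilon)^{\mathrm{poly}(1/\varepsilon)}$ per decision for error $\varepsilon T$ over $T$ periods. For a single stopping problem, Chen and Goldberg (2018) obtain error $\varepsilon$ in time $\exp(O(\varepsilon^{-2}))T^{O(1/\varepsilon)}$. AmaniHamedani et al. (2026) obtain multiplicative schemes from stronger oracles, again with exponential dependence on $1/\varepsilon$. These bounds are too weak for our purpose, so we prove the stopping result that we need.

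**Techniques:** The link between monotone control and stopping goes back at least to Karatzas and Shreve (1984). Our improvement step in Appendix C.3 is a capped form of the pathwise iterations of Chen and Glasserman (2007) and Chen and Goldberg (2018), which rest on martingale duality (Rogers 2002; Haugh and Kogan 2004). The allocation of samples follows multilevel Monte Carlo (Giles 2008) and multilevel Picard iteration (E et al. 2019). Our merge approximates the least concave majorant used in isotonic regression (Barlow et al. 1972).

## 2. Model and Preliminaries

**Problem setup:** The planner has one unit of supply. Agents $1,\dots,n$ arrive in order, with demands $(d_1,\dots,d_n)\in\mathbb R_{\ge0}^n$ drawn from an arbitrary joint distribution. After seeing $d_1,\dots,d_i$, the planner irrevocably gives agent $i$ an amount $a_i\in[0,d_i]$, subject to $\sum_i a_i\le1$. The *fill rate* of agent $i$ is $a_i/d_i$, with $0/0=1$. The *scarcity* is $\mu=\mathbf E[\sum_i d_i]$.

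**Objective and benchmark:** The value of a policy is $\mathbf E[\min_i a_i/d_i]$, and $\mathrm{OPT}$ is the supremum of this value over all online policies. We use one result of MNR (their Theorem 2): the value of PPA is at least $\frac12\min\{1,1/\mu\}$. Hence

$$\mathrm{OPT}\ \ge\ \tfrac12\min\{1,1/\mu\}.\tag{1}$$

**Computational model:** We adopt the input model of MNR (their Appendix B.2).

**Definition 1 (Simulator).** Given any history $d_1,\dots,d_i$ with $i\ge0$, the simulator returns an independent sample of the remaining demands from their conditional distribution.

A policy has no other access to the distribution. Real arithmetic, including floors, square roots, and drawing a uniform random number, has unit cost. We write $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$. For a sequence $v$, its *slope* is $\nabla v(y)=v(y+1)-v(y)$.

## 3. An Approximation Scheme for the Optimal Online Policy

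Section 3.1 records two limits. Section 3.2 describes our policy, and Section 3.3 states its guarantee. Section 3.4 shows how to compute the index.

### 3.1 Limits of PPA and of Simulation

**Proposition 1 (Two Limits).**

(a) *For every $\mu\ge2$, there is a two-agent instance with scarcity $\mu$ on which PPA obtains at most $(2/\mu)\mathrm{OPT}$.*

(b) *Let $\bar\mu\ge3$ and $\varepsilon\le1/72$. A policy that obtains $(1-\varepsilon)\mathrm{OPT}$ on all two-agent instances with $\mu\le\bar\mu$ needs $\Omega(\bar\mu/\varepsilon^2)$ simulator calls in the worst case.*

The proof is in Appendix A.1.

### 3.2 Indexed Proportional Allocation Policy

We first replace agents by small units of demand. Fix an integer $N$ and let $m=N^2$. Rescale so that the supply is $N$ and the cumulative demand is $A_i=N\sum_{j\le i}d_j$. For $u\le m$, unit $u$ is *opened* by the first agent $i$ with $A_i>u-1$. At that moment the process is at the *node* $x=(u;d_1,\dots,d_i)$. The *successor* $x'$ of $x$ is the node of unit $u+1$, or a special node $\mathsf{end}$ if no further unit is opened. One simulator call and $O(n)$ operations suffice to sample $x'$.

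In the *unit problem*, the planner picks a rate $f_u\ge0$ when unit $u$ is opened, subject to $1=f_0\ge f_1\ge f_2\ge\cdots$ and $\sum_{u\ge1} f_u\le N$. The reward is the last rate chosen, or $1$ if no unit is opened.

**Lemma 1 (Discretization).** *The optimal value of the unit problem is at least $\mathrm{OPT}-1/N$. Conversely, given any policy for the unit problem, give each agent $i$ with positive demand the fill rate $f_{\lceil A_i\rceil}$ if $A_i\le m$, and nothing otherwise. This policy is feasible, and its value is at least the expected unit reward minus $1/N$.*

The proof is in Appendix A.2.

A *profile* $v$ assigns a sequence $(v_x(y))_{y\ge0}$ to each node. It is *admissible* if $v_{\mathsf{end}}\equiv1$ and every other $v_x$ is concave and satisfies $0\le v_x(y)\le C\sqrt y$, for a common $C\ge1$. The Bellman operator $\mathcal T$ leaves $v_{\mathsf{end}}$ unchanged. At every other node it sets $(\mathcal Tv)_x(0)=0$ and

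$$(\mathcal Tv)_x(y)=\max_{z\ge y}\ \frac yz\,w_x(z)\quad(y\ge1),\qquad\text{where } w_x(z)=\mathbf E[v_{x'}(z-1)].$$

Our main variable is the *intercept* $h_x(y)=(y+1)v_x(y)-y\,v_x(y+1)$. It is the value at zero of the line that agrees with $v_x$ at $y$ and $y+1$. A sequence is concave exactly when its intercepts are nondecreasing. For admissible $v$ we have $0\le h\le v$, and for $y\ge1$,

$$\frac{v_x(y)}y=\sum_{z\ge y}\frac{h_x(z)}{z(z+1)},\qquad \nabla v_x(y)=\frac{v_x(y)-h_x(y)}y .\tag{2}$$

**Lemma 2 (Intercept Recursion).** *If $v$ is admissible, then so is $\mathcal Tv$. The ratio $w_x(z)/z$ first increases and is then nonincreasing. For $x\ne\mathsf{end}$ and $y\ge1$, the intercept of $(\mathcal Tv)_x$ at $y$ is*

$$\Bigg(\mathbf E\Big[\Big(1+\frac1y\Big)h_{x'}(y-1)-\sum_{z\ge y}\frac{h_{x'}(z)}{z(z+1)}\Big]\Bigg)^+.\tag{3}$$

*Proof.* Let $H(z)=(z+1)w_x(z)-z\,w_x(z+1)$. Since $w_x$ is concave on $z\ge1$, the sequence $H$ is nondecreasing. We have

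$$\frac{w_x(z)}z-\frac{w_x(z+1)}{z+1}=\frac{H(z)}{z(z+1)},$$

and $w_x(z)/z$ is nonnegative and tends to zero. This gives the claimed shape.

Therefore $(\mathcal Tv)_x(y)/y$ is constant up to the peak and equals $w_x(y)/y$ afterward. The intercepts of $(\mathcal Tv)_x$ are $0$ at $y=0$ and $H(y)^+$ for $y\ge1$, so $(\mathcal Tv)_x$ is concave. The bound $C\sqrt y$ is preserved. Finally,

$$(y+1)v_{x'}(y-1)-y\,v_{x'}(y)=\Big(1+\frac1y\Big)h_{x'}(y-1)-\frac{v_{x'}(y)}y .$$

Taking expectations and applying (2) gives (3). ∎

Every path reaches $\mathsf{end}$ within $m$ steps. Hence $\mathcal T$ has a unique admissible fixed point $v^*$. Let $w^*$ be the corresponding $w$. Since $w^*_x(z)=1$ for $z\ge m$, the ratio $w^*_x(z)/z$ has a maximizer $z^*_x\in\{1,\dots,m\}$. We call $z^*_x$ the *index* of $x$.

**Proposition 2 (Optimality of the Index).** *In the unit problem, it is optimal to choose $f_u=\min\{f_{u-1},\,s_u/z^*_x\}$, where $s_u$ is the remaining supply. Suppose we instead use a maximizer $\hat z$ of $\hat w(z)/z$ over $z\le m$, where $|\hat w-w_x^*|\le\xi$. Then this decision loses at most $2N\xi$.*

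*Proof.* Interpolate $v^*$ and $w^*$ linearly. We show by backward induction that the optimal value at $x$, with previous rate $f>0$ and supply $s$, is $f\,v^*_x(s/f)$. The case $s=0$ is trivial.

For $s>0$, the feasible positive rates are $s/z$ with real $z\ge\max\{s/f,1\}$. By induction, such a rate yields $s\,w^*_x(z)/z$. This ratio is monotone between consecutive integers, so by Lemma 2 it is unimodal. The best choice is $z=\max\{s/f,z^*_x\}$, and it yields $f\,v^*_x(s/f)$.

For the second claim, $w_x^*(\hat z)/\hat z$ is within $2\xi$ of the peak value. If $s/f\le\hat z$, the loss is at most $2s\xi$. If $s/f>\hat z$, we keep the rate. This is optimal when $s/f\ge z^*_x$. Otherwise $s/f$ lies between $\hat z$ and $z_x^*$, and unimodality gives the same bound. ∎

> **Indexed proportional allocation (IPA).** When unit $u$ is opened at node $x$, estimate $w^*_x(1),\dots,w^*_x(m)$. Let $\hat z$ maximize the estimated ratio $w_x^*(z)/z$, and set
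> $$f_u=\min\{f_{u-1},\ s_u/\hat z\}.$$
> Each agent receives the rate of the last unit that its demand touches, as in Lemma 1.

PPA divides the remaining supply by the conditional mean of the outstanding demand. IPA divides it by the index and never raises the rate.

### 3.3 Near-Optimality of the IPA Policy

**Theorem 1 (Near-Optimality under Arbitrary Correlation).** *For every $\varepsilon\in(0,1)$, IPA can be implemented so that, on every instance, its value is at least $\mathrm{OPT}-\varepsilon$. Over the whole horizon it uses $\mathrm{poly}(1/\varepsilon)$ simulator calls and $n\cdot\mathrm{poly}(1/\varepsilon)$ operations.*

*Given any $\bar\mu\ge\max\{1,\mu\}$, it attains $(1-\varepsilon)\mathrm{OPT}$ with $\mathrm{poly}(\bar\mu/\varepsilon)$ simulator calls and $n\cdot\mathrm{poly}(\bar\mu/\varepsilon)$ operations.*

The main step is the following result.

**Theorem 2 (Evaluating the DP).** *For any node $x\neq\mathsf{end}$, any $z\le m$, and any $\xi\in(0,1)$, we can estimate $w^*_x(z)$ with mean absolute error at most $\xi$. In expectation, this takes $\mathrm{poly}(m/\xi)$ successor samples and operations.*

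*Proof of Theorem 1.* Take $N=\lceil4/\varepsilon\rceil$ and $\xi=\varepsilon/(8Nm^2)$, and use fresh samples at every node. The largest of the $m$ estimation errors at a node has mean at most $m\xi$. There are at most $m$ decisions, so by Proposition 2 their total expected loss is at most $2Nm^2\xi=\varepsilon/4$. Lemma 1 costs at most $2/N\le\varepsilon/2$.

To make the running time deterministic, stop allocating if the estimation work exceeds $4/\varepsilon$ times the bound on its expectation. By Markov's inequality, this costs at most $\varepsilon/4$. For the multiplicative statement, run the policy with accuracy $\varepsilon/(2\bar\mu)$ and use (1). ∎

### 3.4 Computing the Index

#### 3.4.1 Stopping circuits

An *array* is a bounded real function on some index set. Throughout, $\gamma=1/256$.

**Definition 2 (Stopping Circuit).** A *layer* defines an array $F$ by

$$F(\omega)=\big(\mathbf E[\,R+L\,\tilde F(\omega')\,]\big)^+ .$$

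A sampler, given $\omega$, draws the numbers $R$ and $L$, an array $\tilde F$, and an index $\omega'$. Each draw has one of three types:

- *pass:* $\tilde F=F$, $R=0$, and $L=1$;
- *feedback:* $\tilde F=F$, $R=0$, and $|L|\le\gamma$;
- *input:* $|R|,|L|\le C$, and either $L=0$ or $\tilde F$ comes from an earlier layer.

At most $T\ge1$ passes can occur in a row. A *circuit of depth $D$* is a sequence of $D$ layers.

Each layer has a unique bounded solution. Indeed, if we fix the array used in feedback draws, we get a finite-horizon stopping problem, and its value is a $\gamma$-contraction of that array.

**Theorem 3 (Evaluating Circuits).** *For constant $C$, any entry of a circuit of depth $D$ can be estimated with mean absolute error at most $\xi\in(0,1)$. In expectation, this takes $(T2^D/\xi)^{O(1)}$ sampler calls and operations.*

The proof is in Appendix C.

We store a signed array through its positive and negative parts. Then $O(1)$ layers compute any expectation or linear combination of earlier entries whose coefficients have bounded total absolute value. Since $\max\{a,b\}=a+(b-a)^+$, the same holds for any constant-size formula built from these operations, maxima, and minima. We call such a formula *simple*.

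Values and intercepts at $y\ge1$ are stored divided by $\sqrt y$. Slopes at $y\ge0$ are stored multiplied by $\sqrt{y+1}$. Under this normalization, the identities (2), the identity $v_x(y)=v_x(0)+\sum_{z<y}\nabla v_x(z)$, and the identity $h_x(y)=v_x(y)-y\nabla v_x(y)$ are all simple. The coefficients of every long sum that we use are dominated by an explicit telescoping sequence, so a term can be sampled with $O(1)$ operations.

#### 3.4.2 Windows

**Lemma 3 (Windows).** *Let $v$ be admissible, with $v^*\le v\le v^*+e\sqrt y$.*

(a) *For $\ell\ge1$ and $y\ge2\ell$, we have $v^*(y)\le\mathcal T^\ell v(y)\le v^*(y)+e\sqrt{y-\ell}$. Also, $v^*(1)\le\mathcal Tv(1)\le v^*(1)+e/2$.*

(b) *Starting from the slopes of $v$, a circuit with $O(1)$ layers and $T=m$ gives the values and slopes of $\mathcal T^\ell v$ at all $y\ge2\ell$, simultaneously for all $\ell$. It also gives those of $\mathcal Tv$ at all $y$.*

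*Proof.* (a) The lower bounds hold because $\mathcal T$ is monotone. For the upper bound, induct on $\ell$. The error of $\mathcal T^\ell v$ at $y\ge2\ell$ is at most $\max_{z\ge y}(y/z)\,e\sqrt{z-\ell}$, and $\sqrt{z-\ell}/z$ decreases for $z\ge2\ell$. For $y=\ell=1$, use $\sqrt{z-1}/z\le1/2$.

(b) Let $h^t$ denote the intercepts of $\mathcal T^tv$, and let $\kappa=1+513/\ell$. For $0\le t\le\ell$ and $y\ge\ell+t$, define

$$F(\ell,t,x,y)=\frac{h^t_x(y)}{\kappa^t\sqrt y}.$$

If $t=0$ or $x=\mathsf{end}$, one input draw gives this entry. Otherwise (3) reads

$$F(\ell,t,x,y)=\Big(\mathbf E\Big[\alpha F(\ell,t-1,x',y-1)-\sum_{z\ge y}\beta_zF(\ell,t-1,x',z)\Big]\Big)^+ .$$

Let $\pi_z=\sqrt y\,\big(z^{-1/2}-(z+1)^{-1/2}\big)$, which is a probability distribution on $z\ge y$. The coefficients satisfy

$$\alpha=\frac{(1+1/y)\sqrt{1-1/y}}\kappa\le1-\frac{512}{\ell+513},\qquad \beta_z=\frac1{\kappa\sqrt{yz}\,(z+1)}\le\frac{2\pi_z}{\ell+513}.$$

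The sampler draws $x'$ and passes with probability $\alpha$. Otherwise it draws $z\sim\pi$ and makes a feedback draw with $L=-\beta_z/((1-\alpha)\pi_z)$. Then $|L|\le2/512=\gamma$. Each pass moves to a successor, so at most $m$ passes occur in a row. Thus $F$ is a single layer.

Since $\kappa^\ell\le\exp(513)$ is bounded, (2) gives the values and slopes at $y\ge2\ell$ by simple formulas. Finally,

$$(\mathcal Tv)_x(1)=\max\big\{\Pr[x'=\mathsf{end}],\ (\mathcal Tv)_x(2)/2\big\},$$

and the slopes of $\mathcal Tv$ at $0$ and $1$ are differences of its first three values. ∎

#### 3.4.3 Merging the windows and proof of Theorem 2

Lemma 2 requires concavity. We must therefore merge the windows into an admissible profile before we can apply Lemma 3 again.

**Lemma 4 (Concave Merging).** *Fix $e>0$ and a node other than $\mathsf{end}$. Let $p_0,p_1,\dots$ be concave sequences with $p_i(0)=0$. Suppose that for all integers $y\in[2^{i-1},2^{i+1}]$,*

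$$v^*(y)+0.02\,e\sqrt y\ \le\ p_i(y)\ \le\ v^*(y)+0.96\,e\sqrt y .\tag{4}$$

*Then there is a concave sequence $\hat v$ with $v^*\le\hat v\le v^*+0.98\,e\sqrt y$. Its slopes are given by a simple formula in the values and slopes of the $p_i$ on these ranges.*

The proof is in Appendix B.

*Proof of Theorem 2.* At nodes other than $\mathsf{end}$, start from $v_x(y)=\sqrt y$. This profile satisfies $v^*\le v\le v^*+e\sqrt y$ with $e=1$. Given any admissible profile with error parameter $e$, set

$$p_i=\mathcal T^{\ell_i}v+0.02\,e\sqrt y,\qquad \ell_i=\max\{1,2^{i-2}\}.$$

On the range of $p_i$ we have $y\le8\ell_i$, and either $y\ge2\ell_i$ or $y=\ell_i=1$. Since $\sqrt{7/8}<0.94$, Lemma 3(a) gives (4). By Lemmas 3(b) and 4, adding $O(1)$ layers produces an admissible profile with error parameter $0.98e$.

After $O(\log(m/\xi))$ rounds we have $e\sqrt m\le\xi/2$. The resulting $w_x(z)$ is within $\xi/2$ of $w^*_x(z)$. Up to a factor $\sqrt z$, it is an entry of a circuit of depth $O(\log(m/\xi))$ with $T=m$ and constant $C$. Apply Theorem 3 with accuracy $\xi/(2\sqrt m)$. ∎

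## 4. Concluding Remarks, Extensions, and Future Directions

### 4.1 Summary

The exponential size of the DP does not prevent near-optimal rationing. A planner with a simulator can come within $\varepsilon$ of its value on every instance, using a proportional rule and a number of simulations that depends polynomially on $1/\varepsilon$ and on nothing else.

### 4.2 Extensions

**Side information.** Our proofs use a history only to read off cumulative demand and to call the simulator. Theorem 1 therefore holds when the planner also observes forecasts or other signals that the simulator can generate. The benchmark is then the best policy that sees the same signals.

**A misspecified simulator.** Suppose the true demand distribution is within total variation distance $\delta$ of the simulated one, and the simulator accepts every history. The value of any fixed policy differs by at most $\delta$ between the two distributions. Hence IPA is within $\varepsilon+2\delta$ of the true optimum.

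### 4.3 Future Directions

The exponent in Theorem 1 is far from the lower bound in Proposition 1, and a practical method for computing the index would be valuable. We have also treated only the ex-post objective. MNR show that an ex-post optimal policy can have suboptimal ex-ante fairness, and approximating the frontier between the two objectives remains open.

## References

AmaniHamedani, A., A. Aouad, S. Işık, T. Kesselheim, A. Saberi (2026). Bayesian optimal stopping: Invincible prophets and achievable philosophers. arXiv:2611.26829.

Barlow, R., D. Bartholomew, J. Bremner, H. Brunk (1972). *Statistical Inference under Order Restrictions.* Wiley.

Cetin, S., Y. Chen, D. Goldberg (2025). Online stochastic packing and combinatorial allocation with general correlations. arXiv:2508.13458.

Chen, N., P. Glasserman (2007). Additive and multiplicative duals for American option pricing. *Finance and Stochastics* 11.

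Chen, Y., D. Goldberg (2018). Polynomial time algorithm for optimal stopping with fixed accuracy. arXiv:1807.02227.

Dütting, P., M. Feldman, M. Molina (2026). Fair prophets. arXiv:2609.21826.

E, W., M. Hutzenthaler, A. Jentzen, T. Kruse (2019). On multilevel Picard numerical approximations for high-dimensional nonlinear parabolic partial differential equations and high-dimensional nonlinear backward stochastic differential equations. *Journal of Scientific Computing* 79.

Gao, H., S. Iravani, S. Sinclair (2026). Sequential fair allocation and routing in nonprofit operations. arXiv:2606.19278.

Giles, M. (2008). Multilevel Monte Carlo path simulation. *Operations Research* 56(3).

Haugh, M., L. Kogan (2004). Pricing American options: A duality approach. *Operations Research* 52(2).

Karatzas, I., S. Shreve (1984). Connections between optimal stopping and singular stochastic control I. *SIAM Journal on Control and Optimization* 22(6).

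Lien, R., S. Iravani, K. Smilowitz (2014). Sequential resource allocation for nonprofit operations. *Operations Research* 62(2).

Ma, W., C. MacRury, C. Stein (2025). Forward-backward contention resolution schemes for fair rationing. arXiv:2502.09521.

Manshadi, V., R. Niazadeh, S. Rodilitz (2023). Fair dynamic rationing. *Management Science* 69(11). Our numbering follows arXiv:2102.01240.

Papadimitriou, C., T. Pollner, A. Saberi, D. Wajc (2021). Online stochastic max-weight bipartite matching: Beyond prophet inequalities. *ACM Conference on Economics and Computation.*

Rogers, L. C. G. (2002). Monte Carlo valuation of American options. *Mathematical Finance* 12(3).

Shapiro, A., A. Nemirovski (2005). On complexity of stochastic programming problems. In *Continuous Optimization.* Springer.

Sinclair, S., G. Jain, S. Banerjee, C. Yu (2023). Sequential fair allocation: Achieving the optimal envy-efficiency trade-off curve. *Operations Research* 71(5).

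Zhang, J., P. Jaillet (2025). Efficient online mirror descent stochastic approximation for multi-stage stochastic programming. arXiv:2506.15392.

## Appendix A. Missing Proofs of Sections 3.1 and 3.2

### A.1 Proof of Proposition 1

Let $M\ge2$ and $d_1=1$. Let $d_2=0$ with probability $p$, and $d_2=M$ otherwise. If agent 1 receives $a$, the best achievable value is

$$\varphi(a)=pa+(1-p)\min\{a,(1-a)/M\}.$$

(a) Take $p=1/2$ and $M=2(\mu-1)$. PPA gives agent 1 its share of the expected total demand, which is $a=1/\mu$. Its value is thus at most $1/\mu$, whereas $\varphi(1)=1/2$.

(b) Take $M=\bar\mu-1$, $\delta=36\varepsilon$, and $p_\pm=(1\pm\delta)/(M+1)$. The function $\varphi$ increases up to $a=1/(M+1)\le1/3$ and has slope $\pm\delta/M$ afterward. Choosing $a\le1/2$ under $p_+$, or $a>1/2$ under $p_-$, loses at least $\delta/(6M)$. Since $\mathrm{OPT}\le2/M$, this loss is at least $3\varepsilon\,\mathrm{OPT}$.

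The policy must therefore distinguish $p_+$ from $p_-$ with error probability at most $1/3$ before serving agent 1. Each simulator call contributes Kullback-Leibler divergence $O(\delta^2/M)$. By Pinsker's inequality, $\Omega(M/\delta^2)$ calls are needed. ∎

### A.2 Proof of Lemma 1

Take any sequential policy, and let $\bar f_i$ be the minimum fill rate among the first $i$ agents. Define $\bar f(t)=\bar f_i$ for $t\in(A_{i-1},A_i]$. Feasibility gives $\int\bar f\le N$.

Let $i(u)$ be the agent who opens unit $u$. For $u\ge2$, every point of $(u-2,u-1]$ belongs to an agent $i\le i(u)$. Hence $\bar f_{i(u)}\le\int_{u-2}^{u-1}\bar f$, and so $\sum_u\bar f_{i(u)}\le N+1$. The rates $f_u=\frac N{N+1}\bar f_{i(u)}$ are therefore feasible in the unit problem. The last of them is at least $\bar f_n-1/N$.

For the converse, $f_{\lceil A_i\rceil}\le f_{\lceil t\rceil}$ for every $t\in(A_{i-1},A_i]$ when $A_i\le m$. The total allocation is thus at most $\sum_uf_u\le N$. If $A_n\le m$, the minimum fill rate is at least the unit reward. Otherwise the unit reward is $f_m\le N/m=1/N$. ∎

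## Appendix B. Proof of Lemma 4

Let $\tau$ be a small constant power of $1/2$, to be chosen at the end. Constants in $O(\cdot)$ do not depend on $\tau$, $e$, or $y$. For slopes near position $y$, we write $a\approx b$ when $|a-b|=O(e/\sqrt{y+1})$.

**Step 1: Blending.** On the octave $[2^i,2^{i+1}]$, define

$$\theta(y)=2^{-i}y-1,\qquad \Delta_i=p_{i+1}-p_i,\qquad \tilde v=p_i+\theta\Delta_i .$$

Set $\tilde v(0)=0$. Then $\tilde v$ satisfies the bounds in (4) everywhere, and $|\Delta_i|\le e\sqrt y$ on the octave. Let $G(0)=p_0(1)$, and for $2^i\le y<2^{i+1}$ let

$$G(y)=(1-\theta(y))\nabla p_i(y)+\theta(y)\nabla p_{i+1}(y)-2^{-i}\Delta_i(y).$$

Direct calculation gives $\nabla\tilde v(y)-G(y)=2^{-i}(\Delta_i(y)+\Delta_i(y+1))$, so $\nabla\tilde v\approx G$. Inside an octave,

$$G(y)-G(y-1)=(1-\theta(y))\nabla^2p_i(y-1)+\theta(y)\nabla^2p_{i+1}(y-1)\le0 .$$

At $y=2^i$ with $i\ge1$, we have $G(y-1)=\nabla p_i(y-1)-2^{1-i}\Delta_{i-1}(y)$. So $G$ jumps upward by at most $O(e2^{-i/2})$ at $2^i$, and the same bound holds for $i=0$. Adding to $G(y)$ the sum of all upward jumps to its right gives a nonincreasing sequence $G^*\approx G$.

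**Step 2: Blocks and cells.** Split octave $i$ into *blocks* of length $\max\{1,\tau2^i\}$. Split each block into *cells* of length $\max\{1,\tau^22^i\}$. The interval $[0,1]$ is both a block and a cell.

On each block, let $g$ be $G$ plus the block average of $\nabla\tilde v-G$. Then $g$ is nonincreasing within each block, and $g\approx G^*$. The sequence $U(y)=\sum_{z<y}g(z)$ agrees with $\tilde v$ at block endpoints and is within $O(\tau e\sqrt y)$ of it elsewhere. For small $\tau$,

$$v^*+0.01\,e\sqrt y\ \le\ U\ \le\ v^*+0.97\,e\sqrt y .\tag{5}$$

**Step 3: A concave majorant on the cells.** Let $\Lambda$ be the least concave majorant of the values of $U$ at cell endpoints. The upper bound in (5) is concave, so

$$\Lambda\le v^*+0.97\,e\sqrt y .\tag{6}$$

Call an endpoint a *contact* if $\Lambda=U$ there. The point $0$ is a contact, and $\Lambda$ bends only at contacts. There are infinitely many contacts, because $U$ is unbounded and sublinear.

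Consecutive contacts $a<b$ satisfy $b<B\max\{a,1\}$, where $B=2^{33}$. To see this, suppose otherwise. Choose a power of two $q$ with $2^{16}\le q/\max\{a,1\}<2^{17}$. Since $\Lambda$ is linear on $[a,b]$, the upper bound in (5) and the concavity of $v^*$ give

$$\Lambda(q)\le v^*(q)+e\big(\sqrt a+q/\sqrt b\big)\le v^*(q)+2^{-7}e\sqrt q .$$

This contradicts the lower bound in (5).

Let $s_c$ be the slope of $\Lambda$ on cell $c$, and let $\bar g_c$ be the average of $g$ on $c$. Suppose $c$ lies between consecutive contacts $a$ and $b$. Then $s_c$ is at least the average of $g$ from $a$ to the right end of $c$. It is at most the average of $g$ from the left end of $c$ to $b$. All positions involved are comparable, $g\approx G^*$, and $G^*$ is nonincreasing. Hence

$$s_c\approx\bar g_c .\tag{7}$$

**Step 4: Clipping.** For $a\le b$, write $\mathrm{clip}(t;a,b)=\max\{a,\min\{t,b\}\}$. At a block endpoint $q\ge1$, let $s^{\mathrm L}_q\ge s^{\mathrm R}_q$ be the slopes of $\Lambda$ to its left and right. Set

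$$\lambda_q=\mathrm{clip}(g(q);s^{\mathrm R}_q,s^{\mathrm L}_q),\qquad\lambda_0=s^{\mathrm R}_0 .$$

These numbers are nonincreasing in $q$. On the block $[q,q']$, define

$$\hat g(y)=\mathrm{clip}(g(y);\lambda_{q'},\lambda_q),$$

and let $\hat v(y)=\sum_{z<y}\hat g(z)$. The sequence $\hat g$ is nonincreasing, so $\hat v$ is concave. By (7) and the monotonicity of $G^*$, we have $\lambda_q\approx G^*(q)$. It follows that $\hat g\approx g$.

**Step 5: Error at cell endpoints.** We claim that for each cell $c$ in the block $[q,q']$,

$$s_c=\mathrm{clip}(\bar g_c;\lambda_{q'},\lambda_q).\tag{8}$$

This is clear if $s_c=\bar g_c$, since $s_c\in[\lambda_{q'},\lambda_q]$. Suppose $s_c<\bar g_c$. Then the gap $\Lambda-U$ strictly decreases across $c$. There is no contact in the block to the left of $c$. Indeed, starting from the last such contact, $\Lambda$ would have slope $s_c$ and the cell averages of $g$ would be at least $\bar g_c$, making the gap negative. Hence $s_c=s_q^{\mathrm L}=s_q^{\mathrm R}=\lambda_q$, which gives (8). The case $s_c>\bar g_c$ is symmetric.

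By (8), the average of $\hat g$ on $c$ equals $s_c$, unless $g$ takes values in $c$ strictly on both sides of $\lambda_q$ or of $\lambda_{q'}$. Each block has at most two such cells, and none of them has length one. On these cells the average is still $\approx s_c$. Octave $i$ thus contributes an error of at most

$$(2/\tau)\cdot\tau^22^i\cdot O(e2^{-i/2})=O(\tau e2^{i/2}).$$

Summing over octaves gives $\hat v=\Lambda+O(\tau e\sqrt y)$ at all cell endpoints.

**Step 6: Error inside a cell.** Let $y$ be interior to a cell $c$, and let $q$ be either endpoint of $c$. Since $\hat g\approx g$,

$$\hat v(y)=U(y)+(\Lambda-U)(q)+O(\tau e\sqrt y).$$

So $\hat v(y)\ge U(y)-O(\tau e\sqrt y)$. If one endpoint of $c$ is a contact, we also get $\hat v(y)\le U(y)+O(\tau e\sqrt y)$.

If neither endpoint is a contact, $\Lambda$ has slope $s_c$ on both neighboring cells. On $c$, the sequence $G^*$ lies between its averages on these two cells, and both averages are $\approx s_c$. Hence $\hat g\approx s_c$ throughout $c$, and $\hat v(y)=\Lambda(y)+O(\tau e\sqrt y)$.

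Together with (5) and (6), these bounds give $v^*\le\hat v\le v^*+0.98\,e\sqrt y$ once $\tau$ is a small enough absolute constant.

**Step 7: The formula is simple.** After normalization, $G$, $g$, and $U$ are linear combinations with bounded total coefficients. By Step 3, $\Lambda$ at an endpoint $q$ is the largest value at $q$ of a chord of $U$ between endpoints $a\le q\le b$ with $b\le B\max\{a,1\}$. With $\tau$ fixed, this is a maximum of a constant number of terms at comparable positions. A cell at position $y$ has length at least $\tau^2(y+1)/2$, so the normalized slopes of $\Lambda$ also have bounded coefficients. Two clipping operations then give $\hat g$. ∎

## Appendix C. Proof of Theorem 3

Notation in this appendix is independent of the rest of the paper, except for $C$, $D$, $T$, $\xi$, and $\gamma=1/256$.

### C.1 Setup

Assume $C\ge1$. Multiply layer $l$ by $(\gamma/C)^l$, and merge the index sets of all layers into one set $\mathcal N$. Treat each draw other than a pass as a move to a terminal state $z=(r,\ell,y)$, where $|r|\le1$, $|\ell|\le\gamma$, and $y\in\mathcal N$. We obtain a Markov kernel $P$ and a function $V$ with

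$$V(x)=(PV(x))^+\quad(x\in\mathcal N),\qquad V(z)=r+\ell V(y)\quad(z\text{ terminal}).$$

We have $|V|\le2$. After replacing $\xi$ by $(\gamma/C)^D\xi$, it suffices to estimate $V(x)$ at cost $\mathrm{poly}(T/\xi)$.

Let $\eta_k=4(31/32)^k$, and let $k^*$ be the first index with $\eta_{k^*}\le\xi/2$. Replace $P$ by $(1-\lambda)I+\lambda P$, where $\lambda=\gamma\eta_{k^*}/4$. This leaves $V$ unchanged and ensures

$$PV\ge V-\gamma\eta_{k^*}/2\quad\text{on }\mathcal N.\tag{9}$$

From now on, $T$ denotes $(T+1)/\lambda$, which bounds the expected time to absorption.

For $k\le k^*$, we construct a deterministic function $W_k$ with two properties:

- **(I)** $V\le W_k\le V+\eta_k$ on all states, and $PW_k\le W_k$ on $\mathcal N$.
- **(II)** For $k\ge1$, a *level-$k$ sampler* gives an unbiased estimate of $W_k-W_{k-1}$ at any state, with variance at most $C_0\eta_k^2$. Here $C_0$ is an absolute constant.

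Start with $W_0\equiv2$. Suppose $W_0,\dots,W_k$ have been constructed, and write $\eta=\eta_k$.

For $j\le k$, the procedure $\mathrm{Eval}_j$ estimates $W_j$ as follows. For each $1\le l\le j$ it averages $\Theta((\eta_l/\eta)^3)$ level-$l$ samples, and it adds these averages to $W_0$. The estimate is unbiased. With a suitable constant, its variance is at most $\eta^2$, because $\sum_{l\le k}\eta/\eta_l\le32$. All procedure calls use fresh randomness.

A *thinning* $Q$ of $P$ is specified by a function $q:\mathcal N\to(0,1]$. Each visit to a state $y\in\mathcal N$ is marked independently with probability $q(y)$. Then $Q(x,\cdot)$ is the law of the first marked or terminal state after $x$. A thinning of a thinning is a thinning. Optional stopping gives $QV\le V$ and $QW_j\le W_j$.

Let $V^Q\le V$ be the value of the stopping problem for the chain $Q$. That is, $V^Q=(QV^Q)^+$ on $\mathcal N$, and $V^Q=V$ on terminal states. We track two properties of $Q$:

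- $Q$ has *loss at most $\delta$* if $QV^Q\ge V-\delta$ on $\mathcal N$.
- $Q$ is *$m$-sparse* if, for every starting state $x$ and every randomized stopping time $\sigma$ of the $Q$-chain that is at most its absorption time,

$$\mathbf E\sigma\le m\Big(1+\frac{V(x)-\mathbf EV(X_\sigma)}\eta\Big).\tag{10}$$

The kernel $P$ is $T$-sparse. By (9), it has loss at most $\gamma\eta/2$.

A *toolkit* for $(Q,W_j)$ consists of three procedures: a sampler for $Q$, the procedure $\mathrm{Eval}_j$, and an unbiased estimator of the drift $a=W_j-QW_j$ with variance at most $\eta^2$. If $Q$ has loss at most $\eta$, then

$$0\le a\le V+\eta_j-QV^Q\le2\eta_j .\tag{11}$$

Along a trajectory of $Q$, let $N$ be the absorption time and let $A_t=\sum_{i<t}a(X_i)$. Then $A_t+W_j(X_t)$ is a martingale. Consequently, $\mathbf EA_\sigma$ and $V(x)-\mathbf EV(X_\sigma)$ differ by at most $\eta_j$.

### C.2 Discarding Most Stopping Opportunities

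**Lemma 5 (Thinning).** *Let $Q$ be an $m$-sparse thinning with $m\ge1$ and loss at most $\eta$. Let $j\le j'\le k$, $\rho=\eta_j$, and $0<\delta\le\eta$. Then $Q$ has a thinning $Q'$ that is $O(\rho^2/\delta^2)$-sparse and whose loss exceeds that of $Q$ by at most $\delta$.*

*There is a toolkit for $(Q',W_{j'})$ in which each procedure makes, in expectation, $\mathrm{poly}(m\rho/\delta)$ calls to the toolkit for $(Q,W_j)$ and $O(\rho^2/\eta^2)$ calls to $\mathrm{Eval}_{j'}$.*

*Proof.* Write $W=W_j$ and $H=3\rho$. Along a trajectory of $Q$, define $\theta_N=H$ and

$$\theta_t=\min\{W(X_t),\ H,\ a(X_t)+\theta_{t+1}\}\qquad(t<N).$$

Then $0\le\theta_t\le H$. Let $\vartheta(x)=\mathbf E_x\theta_0$, and let

$$b(x)=\mathbf E_x[a(X_0)+\theta_1-\theta_0]=a(x)+Q\vartheta(x)-\vartheta(x)\in[0,5\rho].$$

Set $K=64\rho/\delta^2$ and $\zeta=1/(5mK\rho)$.

*The marks.* We can compute an estimate $\hat b(x)$ with mean absolute error at most $\zeta/K$ using $\mathrm{poly}(m\rho/\delta)$ toolkit calls. Indeed, $\theta_1$ is determined once the chain is absorbed or the drift accumulated from time $1$ reaches $H$. By (10) and (11), this takes $O(m\rho/\eta)$ steps in expectation. By Markov's inequality, truncating after polynomially many steps causes a sufficiently small error. The truncated $\theta_1$ is $1$-Lipschitz in each value of $a$ and $W$, and these can be estimated accurately by averaging. Finally, we average over polynomially many trajectories.

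Mark a visit to $x$ with probability $\min\{1,K\hat b(x)^++\zeta\}$, using a fresh estimate. The overall marking probability $q(x)$ satisfies

$$q\ge\zeta,\qquad \min\{1-\zeta,Kb\}\le q\le Kb+2\zeta .$$

It follows that

$$b(1-q)\le2q/K.\tag{12}$$

For $Kb\le1-\zeta$ this is immediate. Otherwise $b(1-q)\le5\rho\zeta\le1/K$ and $q\ge1/2$. Let $Q'$ be the resulting thinning.

*Loss.* Let $V^q$ be the value on the chain $Q$ when stopping is allowed only at marked visits, evaluated before the mark of the starting state is drawn. Then $Q'V^{Q'}=QV^q$. It suffices to show that $\Gamma=\sup(V^Q-V^q)$ is at most $\delta$.

Since $V^q\ge QV^q$, following an optimal policy for $V^Q$ shows that $\Gamma$ is at most the supremum of $V^q(x)^-$ over states $x\in\mathcal N$ with $V^Q(x)=0$. Start the chain at such a state. The loss bound gives $V(x)\le\eta$, so $w:=W(x)\le2\rho$.

Let $M_t=A_t+W(X_t)$. Call a time $t<N$ *eligible* if $M_t<w+\delta/2$. Let $\tau$ be the first eligible marked time, with $\tau=\infty$ if there is none. Let $\sigma$ be the first time at which $A_t\ge w+\delta/2$ or $t=N$. All eligible times precede $\sigma$, because $W\ge0$ on $\mathcal N$.

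Consider the policy that stops at $\tau$ if $\tau<\infty$, and otherwise continues optimally from $\sigma$. In the first case it earns $0\ge M_\tau-w-\delta/2$. In the second case its continuation value is

$$V^q(X_\sigma)\ge W(X_\sigma)-2\rho-\Gamma\ge M_\sigma-w-\delta/2-4\rho-\Gamma,$$

where we used $A_\sigma\le w+\delta/2+2\rho$. Since $\mathbf EM_{\tau\wedge\sigma}=w$,

$$V^q(x)\ge-\delta/2-(4\rho+\Gamma)\Pr[\tau=\infty].\tag{13}$$

To bound this probability, let $\psi$ equal $1$ below $w$, equal $0$ above $w+\delta/2$, and be linear in between. The sequence $A_t+\theta_t$ is nondecreasing. It starts at or below $w$ and ends at or above $H\ge w+\delta/2$. So $\psi(A_t+\theta_t)$ falls from $1$ to $0$.

By the recursion for $\theta_t$, this sequence can fall only at eligible times. Its fall at time $t$ is at most $(2/\delta)(a(X_t)+\theta_{t+1}-\theta_t)$. Conditioning on the past and using (12),

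$$\begin{aligned}\Pr[\tau=\infty]&\le\frac2\delta\,\mathbf E\!\!\sum_{t<\tau,\ t\text{ eligible}}\!\!b(X_t)=\frac2\delta\,\mathbf E\!\!\sum_{t\le\tau,\ t\text{ eligible}}\!\!b(X_t)(1-q(X_t))\\&\le\frac4{K\delta}\,\mathbf E\!\!\sum_{t\le\tau,\ t\text{ eligible}}\!\!q(X_t)=\frac{4\Pr[\tau<\infty]}{K\delta}\le\frac\delta{16\rho}.\end{aligned}$$

Now (13) gives $\Gamma\le3\delta/4+\Gamma/16$, so $\Gamma\le\delta$.

*Sparsity.* A randomized stopping time $\sigma'$ of $Q'$ corresponds to a randomized stopping time $\sigma$ of $Q$. Put $\Delta=V(x)-\mathbf EV(X_\sigma)$. Counting marks gives $\mathbf E\sigma'\le2+\mathbf E\sum_{t<\sigma}q(X_t)$. By telescoping,

$$\mathbf E\sum_{t<\sigma}b(X_t)\le\mathbf EA_\sigma+H\le\Delta+4\rho .$$

Therefore

$$\mathbf E\sigma'\le2+K(\Delta+4\rho)+2\zeta m(1+\Delta/\eta)\le7K\rho\,(1+\Delta/\eta).$$

*The toolkit.* One step of $Q'$ takes $\sigma$ steps of $Q$, where $\mathbf E\sigma^2\le2/\zeta^2$ because $q\ge\zeta$. Let $E=W_{j'}-W$, so that $|E|\le\rho$. The new drift is

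$$W_{j'}(x)-Q'W_{j'}(x)=\mathbf E[A_\sigma]+\mathbf E[E(x)-E(X_\sigma)].$$

We estimate the two terms separately. The old toolkit gives an unbiased sample of the first term with variance $O(\rho^2/\zeta^2)$, and we average polynomially many such samples. A sample of the second term has variance $O(\rho^2)$ and uses two calls to $\mathrm{Eval}_{j'}$. We average $O(\rho^2/\eta^2)$ of these. ∎

### C.3 Improving the Upper Bound

**Lemma 6 (Improvement).** *Let $Q$ be an $m$-sparse thinning with $m\ge1$ and loss at most $\gamma\eta$. Then there is a function $W_{k+1}$ that satisfies (I) and (II). Its sampler makes $\mathrm{poly}(m)$ calls to the toolkit for $(Q,W_k)$ in expectation.*

*Proof.* Write $W=W_k$ and $R=W-V\in[0,\eta]$. At a terminal state $z=(r,\ell,y)$, define

$$W'(z)=r+\ell W(y)+\ell^-\eta .$$

Then $0\le W'(z)-V(z)\le\gamma\eta$.

Let $p=\gamma/(12m)$. Below, a hat denotes an independent unbiased estimate with standard deviation at most $\gamma p\eta/3$, obtained by averaging $\mathrm{poly}(m)$ toolkit calls. Define a random variable $\Theta$ recursively.

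- At a terminal state $z$, let $\Theta(z)$ be such an estimate of $W(z)-W'(z)$.
- At $x\in\mathcal N$, with probability $p$, *reset* by setting $\Theta(x)=-\eta$.
- Otherwise, draw $X'\sim Q(x,\cdot)$ and set $\Theta(x)=\min\{\hat W(x),\ \eta,\ \hat a(x)+\Theta(X')\}$.

Let $\phi=\mathbf E\Theta$, and define $W'=W-\phi$ on $\mathcal N$.

*Progress.* We claim that on $\mathcal N$,

$$\phi\ge R-\tfrac{247}{256}\eta .\tag{14}$$

The process $Y_t=A_t+R(X_t)\ge A_t$ is a submartingale, since $QV\le V$. Let $\sigma$ be the first time at which $Y_t<\eta/4$, or $A_t\ge\eta/4$, or $t=N$. By (11), $Y_\sigma\le4\eta$. If $Y_\sigma\ge\eta/4$, then $Y_t\ge\eta/4$ for all $t\le N$. Optional stopping gives

$$R(x)\le\eta/4+4\eta\Pr[Y_\sigma\ge\eta/4].$$

Hence

$$\mathbf E\min_{t\le N}Y_t\ \ge\ \frac{R(x)-\eta/4}{16}\ \ge\ R(x)-\frac{61}{64}\eta .$$

Without resets or estimation noise, $\Theta(x)\ge\min_tY_t-\gamma\eta$. This holds because $\min\{W,\eta\}\ge R$ on $\mathcal N$, and $W-W'\ge R-\gamma\eta$ on terminal states.

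A reset at a time with $A_t\ge2\eta$ does not affect this lower bound, since $A_t-\eta\ge Y_0$. An earlier reset lowers it by at most $2\eta$. By (10) and (11), the expected time until $A_t\ge2\eta$ or absorption is at most $6m$. Resets therefore cost at most $12pm\eta=\gamma\eta$ in expectation.

The recursion uses at most $3/p$ estimates in expectation, and it is $1$-Lipschitz in each. Noise therefore costs at most $\gamma\eta$. Since $61/64+3\gamma=247/256$, we obtain (14).

*Validity.* By (14) and the terminal definition, $\phi\ge-\eta$ everywhere. Unbiasedness then gives, on $\mathcal N$,

$$\phi\le-p\eta+(1-p)(a+Q\phi)\le a+Q\phi,\qquad \phi\le-p\eta+(1-p)W\le W .$$

Thus $W'\ge QW'$ and $W'\ge0$ on $\mathcal N$. Also $W'\ge V$ on terminal states. It follows that $W'\ge V^Q$. Define

$$W_{k+1}=QW'+\gamma\eta\quad\text{on }\mathcal N,\qquad W_{k+1}=W'+\gamma\eta\quad\text{on terminal states}.$$

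The loss bound gives $W_{k+1}\ge V$. Inequality (14) and $QV\le V$ give $W_{k+1}\le V+\frac{248}{256}\eta=V+\eta_{k+1}$.

Next, take one step of $P$. Then $QW'(x)$ is the expectation of $W'$ at the new state if that state is marked or terminal, and of $QW'$ if it is unmarked. Since $W'\ge QW'$ on $\mathcal N$, this yields $PW_{k+1}\le W_{k+1}$. So (I) holds.

*The sampler.* At $x\in\mathcal N$, return $\gamma\eta-\hat a(x)-\Theta(X')$ with $X'\sim Q(x,\cdot)$. At a terminal state, return $\gamma\eta-\Theta(z)$. Both are unbiased for $W_{k+1}-W_k$.

The quantity $|\Theta|$ is at most $\eta$ plus the sum of the absolute estimation errors. The depth of the recursion is dominated by a geometric random variable with parameter $p$, and each error has standard deviation at most $p\eta$. The variance is therefore $O(\eta^2)$, with an absolute constant. This proves (II). ∎

### C.4 Assembling the Levels

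To construct $W_{k+1}$, set $d_0=k$ and $d_{i+1}=\lfloor d_i/2\rfloor$, and let $I$ be the first index with $d_I=0$. Put $j_i=k-d_i$. Start from $Q_0=P$. The toolkit for $(P,W_0)$ is trivial, because $W_0$ is constant.

For $i=0,\dots,I$, obtain $Q_{i+1}$ from Lemma 5 with

$$j=j_i,\qquad j'=j_{i+1},\qquad\delta=\gamma\eta\,2^{-d_i-2}.$$

The total loss, including that of $P$, is at most $\gamma\eta$. The kernel $Q_{i+1}$ is $2^{O(d_i+1)}$-sparse. In particular, $Q_{I+1}$ is $O(1)$-sparse. Lemma 6 then gives $W_{k+1}$, whose sampler makes $O(1)$ calls to the last toolkit.

It remains to bound the cost; all counts below are expectations. Note that $d_{i-1}\le2d_i+1$. For $i\ge1$, a call to toolkit $i+1$ therefore makes $2^{O(d_i+1)}$ calls to toolkit $i$. Since $\sum_{i'\ge i}(d_{i'}+1)=O(d_i+1)$, one level-$(k+1)$ sample makes $2^{O(d_i+1)}$ calls to toolkit $i$, and as many to $\mathrm{Eval}_{j_i}$, for each $i\ge1$.

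The procedure $\mathrm{Eval}_{j_i}$ uses level $l$ only if $k-l\ge d_i$. In that case it takes $2^{O(k-l+1)}$ samples of that level. Summing over $i$, level $l$ is sampled $2^{O(k-l+1)}$ times in total. The horizon $T$ enters only through the calls to toolkit $0$. There are $T^{O(1)}2^{O(k+1)}$ such calls, and none of them invokes a level sampler.

Let $c_k$ bound the expected cost of a level-$k$ sample, uniformly over states. For some absolute constants $M$ and $\alpha$,

$$c_{k+1}\le T^\alpha M^{k+1}+\sum_{l=1}^kM^{k+1-l}c_l .$$

By induction, $c_k\le T^\alpha(2M)^k$.

Finally, run $\mathrm{Eval}_{k^*}$ with $\eta=\eta_{k^*}$. Its bias as an estimate of $V$ is at most $\eta_{k^*}$, and so is its standard deviation. Its mean absolute error is therefore at most $\xi$. Since $k^*=O(1+\log(1/\xi))$, its expected cost is $\mathrm{poly}(T/\xi)$. Undoing the scaling of Appendix C.1 proves Theorem 3. ∎
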